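\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\hp}{\hat\partial}
\newcommand{\hn}{\hat\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{A Penrose Inequality for D-term Cosmic Strings}}

\vspace{18pt}
\textbf{Abstract}
\end{center}

We sharpen the positive energy theorem for the D-term string of four-dimensional $\cN=1$ supergravity to a Penrose inequality. Let the string have winding number $n$ and Fayet-Iliopoulos constant $\xi$, with $n\xi<1$, and let $E$ be the total energy of an excitation of it. On a maximal slice bounded by minimal surfaces of enclosing area $\cA$, we prove that $E\geq\sqrt{4\pi(1-n\xi)\cA}$ in Planck units. No symmetry or smallness is assumed, and there may be any number of black holes, on or off the string. We construct solutions of the constraint equations which show that the coefficient is optimal. For slices with arbitrary extrinsic curvature and trapped boundary, we prove that $E$ is at least the modulus of the momentum along the string.

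\section*{Introduction}

A cosmic string can be observed only if it lasts, and in a theory with gravity this is a question about the energy of the whole spacetime. The question is particularly clean for the D-term strings of $\cN=1$ supergravity with a constant Fayet-Iliopoulos term \cite{dkvp}. These are self-gravitating vortices at critical coupling. They admit Killing spinors in spite of their deficit angle, because the gravitino is charged \cite{3d}.

The Bogomol'nyi bound of Comtet and Gibbons \cite{cg} applies to configurations that share the symmetry of the string along its length. Collinucci, Smyth and Van Proeyen \cite{csvp} removed the symmetry assumption by the Witten-Nester method \cite{wn}. They assumed that the slice has no inner boundary and that the Witten equation can be solved. Davis and Rajamanoharan \cite{dr} extended the method to other models, and gave an existence argument for the spinor when the string is wrapped on a circle. These results are stated as bounds on the energy per unit length. They do not allow for horizons, and they do not say how much energy a localised excitation must cost.

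In asymptotically flat space, the cost of a black hole is given by the Penrose inequality. It was proved for time-symmetric data by Huisken and Ilmanen \cite{hi} and Bray \cite{bray}, and in higher dimensions in \cite{bl,bz}. A proof for general data has recently been announced \cite{oai}; see also \cite{bdks}. None of these theorems covers a string, whose curvature does not decay along its core. Indeed their conclusion fails there. A Schwarzschild black hole threaded by an infinitely thin string has less energy than an isolated one of the same area \cite{afv}, and this solution approximates a black hole threaded by a vortex \cite{agk}.

In this article we prove that the thin string value is a lower bound for the energy, and that it is the best possible one for the smooth D-term string. We first establish positivity of the total energy in the presence of horizons, including the existence of the spinors. We then strengthen it to a bound by the capacity of the horizon, and feed this into the time-discrete form of Bray's conformal flow. The proofs in \cite{bray,bl,bz} end by showing that the flow converges to the Schwarzschild metric, but here the expected limit is singular along the string. We replace that step by an estimate for the Dirichlet integral of the conformal factor and a sharp Hardy-type inequality, so that no limiting geometry is needed. For $n=0$ this also gives a short proof of Bray's inequality.

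\section*{The D-term string and its excitations}

We follow the notation of \cite{dkvp,csvp} and set $8\pi G=1$. The bosonic Lagrangian is
\be
e^{-1}{\cal L}=\tfrac12R-\hp_\mu\phi\,\hp^\mu\phi^*-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12D^2 ,
\ee
with $F=\rmd W$, $\hp\phi=(\rmd-\rmi gW)\phi$ and $D=g(\xi-|\phi|^2)$. The gravitino couples to
\be
A^B=\tfrac{\rmi}{2}\big(\phi\,\hp\phi^*-\phi^*\hp\phi\big)+g\xi W ,\qquad
\rmd A^B=\rmi\,\hp\phi\wedge\hp\phi^*+DF . \label{AB}
\ee
The string of winding number $n>0$ has $\phi=f(r)\rme^{\rmi n\theta}$, $gW=n\alpha(r)\rmd\theta$ and spatial metric
\be
h_0=\rmd r^2+C(r)^2\rmd\theta^2+\rmd z^2 .
\ee
It solves the Bogomol'nyi equations
\be
f'=n(1-\alpha)f/C ,\qquad F_{12}=D ,\qquad A^B=A^B_0\equiv(1-C')\,\rmd\theta . \label{bps}
\ee
We assume throughout that
\be
\beta\equiv1-n\xi>0 .
\ee
The solution is then smooth and complete, $C'$ decreases from $1$ to $\beta$, and the transverse curvature $\kappa=-C''/C=2f'^2+D^2$ decays faster than any power of $r$ \cite{cg,yang}. In particular $\beta r\leq C\leq r$ and $C=\beta r+O(1)$. We also use polar coordinates, $r=\rho\sin\vartheta$ and $z=\rho\cos\vartheta$. The letter $c$ denotes constants that may change from line to line.

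An excitation is described by smooth initial data on a connected oriented three-manifold $M$, with metric $h$ and extrinsic curvature $K$. As in \cite{csvp}, $W$ is a globally defined one-form. The boundary $\Sigma$ of $M$ is compact, and may be empty or disconnected. Its unit normal $\nu$ points into $M$, and $H=\dv_\Sigma\nu$. The gravitational constraints are
\be
R_h+(\tr K)^2-|K|^2=2\mu ,\qquad \dv\big(K-(\tr K)h\big)=J . \label{constraints}
\ee
Write $\Pi$ for the normal covariant derivative of $\phi$, $\cE$ and $B$ for the electric and magnetic fields, and $b={\rm curl}\,A^B$. In any oriented orthonormal frame, \eqref{AB} gives
\be
\mu-b_3=|\hp_1\phi+\rmi\hp_2\phi|^2+\tfrac12(B_3-D)^2
+\Big[|\Pi|^2+|\hp_3\phi|^2+\tfrac12\big(|\cE|^2+B_1^2+B_2^2\big)\Big]. \label{squares}
\ee
Since $|J_3|\leq2|\Pi||\hp_3\phi|+|(\cE\times B)_3|$, the bracket is at least $|J_3|$. Hence
\be
\mu\geq b\cdot e+|J\cdot e|\qquad\text{for every unit vector }e . \label{dec}
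\ee
Our lower bounds use nothing else about the matter. They therefore survive the addition of any fields that obey the dominant energy condition.

We call the data \emph{asymptotic to the string} if the following two conditions hold. First, the complement of a compact subset of $M$ is identified with a region $\rho>\rho_0$ of the background, and there $\gamma=h-h_0$ and $a=A^B-A_0^B$ satisfy
\be
|\gamma|+\rho|K|=O(\rho^{-\tau})\ \text{ for some }\tau>\tfrac12 ,\qquad \nabla^0\gamma,\ a\in L^2 . \label{falloff}
\ee
For the second condition, fix a smooth non-increasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_L=\chi(\rho/L)$, and define the flux of a vector field at infinity by
\be
\Phi(Y)=-\lim_{L\to\infty}\int Y\cdot\nabla\chi_L .
\ee
This equals the limit of the fluxes through large spheres whenever that limit exists. We require that
\be
E=\Phi\Big(\tfrac12(\dv_0\gamma-\nabla\tr_0\gamma)-a\times\partial_z\Big),\qquad
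P=\Phi\big(K(\partial_z,\cdot)-(\tr K)\partial_z\big) \label{EP}
\ee
exist and are finite. The two terms in $E$ are the gravitational and R-charge terms of the Witten-Nester charge of \cite{csvp}. Here they are measured relative to the string, and are not divided by its length.

One rule will be used often. If $|Y|\leq c|u||v|$ near infinity, with $u/\rho$ and $v$ square integrable, then $\Phi(Y)=0$ by the Cauchy-Schwarz inequality. We call such terms \emph{negligible}. In particular, the flux of a square integrable field is the same for $h$ and $h_0$.

Let $\cA$ be the infimum of the areas of smooth closed surfaces, possibly disconnected, that separate $\Sigma$ from infinity. If $\Sigma$ is outer-minimising, $\cA$ is its total area. We shall prove three statements about data asymptotic to the string.

\begin{itemize}
\item[(I)] \emph{If each component of $\Sigma$ satisfies $H+\tr_\Sigma K\leq0$ or $H-\tr_\Sigma K\leq0$, then $E\geq|P|$.}
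\item[(II)] \emph{If $\tr K=0$ on $M$ and $H\leq0$ on $\Sigma$, then}
\be
E\geq\sqrt{4\pi\beta\cA}\,. \label{penrose}
\ee
\emph{If moreover $E=0$, then $\Sigma$ is empty and the data describe static, straight, parallel strings that solve the Bogomol'nyi equations.}
\item[(III)] \emph{There are time-symmetric solutions of the constraints, with minimal boundary and $\cA\to\infty$, for which $E=\sqrt{4\pi\beta\cA}+O(1)$.}
\end{itemize}

We shall need some standard analysis. Extend $\rho$ to a positive function on $M$, and let $\cH$ be the space of functions $v$ with $\nabla v$ and $v/\rho$ in $L^2$. No condition is imposed at $\Sigma$. Smooth functions of compact support are dense in $\cH$. Since $h$ is uniformly equivalent to the Euclidean metric near infinity, the Hardy and Sobolev inequalities hold on $\cH$:
\be
\|v/\rho\|_2+\|v\|_6\leq c\|\nabla v\|_2 . \label{sobolev}
\ee
Hardy's inequality also holds on each region $\rho>\rho_1$, with a constant independent of $\rho_1\geq\rho_0$. The Sobolev inequality implies a Gaussian upper bound on the Neumann heat kernel \cite{davies}. The Neumann Green function therefore obeys
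\be
0<G(x,y)\leq c/{\rm dist}(x,y), \label{green}
\ee
where $c$ depends only on the Sobolev constant.

\section*{The positive energy theorem with horizons}

We use two-component spinors, with $\sigma_j\sigma_k=\delta_{jk}+\rmi\varepsilon_{jkl}\sigma_l$, and set
\be
\nabla^B_j=\nabla_j-\tfrac{\rmi}{2}A^B_j ,\qquad
\hn^\pm_j=\nabla^B_j\pm\tfrac12K_{jk}\sigma_k ,\qquad
\cD^\pm=\sigma_j\hn^\pm_j .
\ee
One sign gives the gravitino variation for a Weyl spinor. The other is its time reverse, and the two together make up the Dirac spinor used in \cite{dr}. For a spinor $\eta$ define
\be
X_j=\eta^\dagger\sigma_j\eta ,\qquad Y^\pm_j={\rm Re}\,\eta^\dagger\big(\hn^\pm_j\eta-\sigma_j\cD^\pm\eta\big).
\ee
The part of $Y^\pm_j$ that contains $K$ is $\pm\frac12(K_{jk}-h_{jk}\tr K)X_k$. The Lichnerowicz formula $(\sigma_j\nabla^B_j)^2=\nabla^B_j\nabla^B_j-\frac14R_h+\frac12b\cdot\sigma$ and the constraints then give the Witten-Nester identity
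\be
\dv Y^\pm=|\hn^\pm\eta|^2-|\cD^\pm\eta|^2+\tfrac12\big(\mu|\eta|^2+(\pm J-b)\cdot X\big). \label{WN}
\ee
The last term is non-negative by \eqref{dec}, because $|X|=|\eta|^2$.

Choose a sign $s$ on each component of $\Sigma$ so that $\Theta=H+s\tr_\Sigma K\leq0$. Following \cite{ghhp}, we supplement $\cD^\pm$ with the boundary condition
\be
\sigma_\nu\eta=\pm s\,\eta . \label{bc}
\ee
Differentiating \eqref{bc} along $\Sigma$ gives $\eta^\dagger\sigma_\nu\sigma_i\nabla^B_i\eta=\frac12H|\eta|^2$, where $i$ runs over the tangent directions. Also $X=\pm s|\eta|^2\nu$ on $\Sigma$. Hence
\be
Y^\pm\cdot\nu=-\tfrac12\Theta|\eta|^2\geq0 . \label{bterm}
\ee
We collect the non-negative terms in the quadratic form
\be
Q^\pm(\eta)=\int_M\Big(|\hn^\pm\eta|^2+\tfrac12\big(\mu|\eta|^2+(\pm J-b)\cdot X\big)\Big)-\tfrac12\int_\Sigma\Theta|\eta|^2 .
\ee
For a compactly supported spinor $\zeta$ obeying \eqref{bc}, we claim that
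\be
\|\cD^\pm\zeta\|_2^2=Q^\pm(\zeta)\geq c^{-1}\big(\|\nabla^B\zeta\|_2^2+\|\zeta/\rho\|_2^2\big). \label{coercive}
\ee
The equality is the integral of \eqref{WN}. For the inequality, note that $|\nabla|\zeta||\leq|\hn^\pm\zeta|+|K||\zeta|$ and $\rho|K|\to0$. Hardy's inequality thus bounds $\|\zeta/\rho\|_2$ by $c\|\hn^\pm\zeta\|_2$ on a distant region. The bound extends to all of $M$ by Rellich's theorem, since an $\hn^\pm$-parallel spinor that vanishes on an open set is zero. The bound on $\nabla^B\zeta$ follows. Let $\cH^\pm$ be the completion of these spinors in the norm on the right of \eqref{coercive}.

By \eqref{coercive}, $\cD^\pm:\cH^\pm\to L^2$ has closed range. Suppose that $\zeta\in L^2$ is orthogonal to the range. The formal adjoint of $\cD^\pm$ is $-\cD^\mp$, and the adjoint boundary condition is \eqref{bc} with the opposite sign. These local boundary conditions are elliptic, so $\zeta$ is a smooth solution of the adjoint problem \cite{bb}. Then $\|\cD^\mp(\chi_L\zeta)\|_2=\||\nabla\chi_L|\zeta\|_2\to0$, and \eqref{coercive} forces $\zeta=0$. Thus $\cD^\pm$ is onto.

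On the background, $\nabla_\theta=\partial_\theta-\frac{\rmi}{2}C'\sigma_3$. By \eqref{bps}, the regular spinor $\eta_0=\rme^{\rmi\theta/2}(1,0)^T$ is $\nabla^B$-parallel there, and it has $X=\partial_z$. The end of $M$ is simply connected, so its spin structure is unique. We carry $\eta_0$ over to it using the frame $(h_0^{-1}h)^{-1/2}e^0_j$, and cut it off in the interior. Near infinity,
\be
\hn^\pm_j\eta_0=\Big(\tfrac18(\nabla^0_l\gamma_{kj}-\nabla^0_k\gamma_{lj})\sigma_k\sigma_l-\tfrac{\rmi}{2}a_j\pm\tfrac12K_{jk}\sigma_k\Big)\eta_0
\ee
up to negligible terms. So $\hn^\pm\eta_0\in L^2$, and substitution in $Y^\pm$ gives $\Phi(Y^\pm)=\frac12(E\pm P)$.

Now take $\eta=\eta_0+\zeta$, with $\zeta$ as in \eqref{coercive}. Integrating \eqref{WN} against $\chi_L$ and using monotone convergence, we find that $Q^\pm(\eta)$ is finite and
\be
\tfrac12(E\pm P)=Q^\pm(\eta)-\|\cD^\pm\eta\|_2^2 .
\ee
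By \eqref{coercive}, this extends by continuity to all $\zeta\in\cH^\pm$. Solving $\cD^\pm\zeta=-\cD^\pm\eta_0$, we obtain smooth spinors $\eta^\pm$ that obey \eqref{bc} and
\be
\cD^\pm\eta^\pm=0 ,\qquad E\pm P=2Q^\pm(\eta^\pm)\geq0 . \label{pet}
\ee
This proves (I).

\section*{Energy and capacity}

On a maximal slice, \eqref{constraints} gives $R_h=2\mu+|K|^2$. With \eqref{dec}, the hypotheses of (II) imply
\be
R_h\geq2|b|\ \text{ on }M ,\qquad H\leq0\ \text{ on }\Sigma . \label{riem}
\ee
In this section and the next, we assume only \eqref{riem} and the asymptotic conditions on $h$ and $A^B$. We take $\Sigma$ to be non-empty.

Let $p\in\cH$ minimise the Dirichlet integral subject to $p=1$ on $\Sigma$. It is harmonic, $0<p\leq1$, and $\partial_\nu p<0$ by Hopf's lemma. By \eqref{green}, $p=O(1/\rho)$. The capacity of $\Sigma$ is
\be
\cC=\int_M|\nabla p|^2=-\int_\Sigma\partial_\nu p=-\Phi(\nabla p)>0 .
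\ee
We shall show that
\be
E\geq2\,\cC . \label{cap}
\ee
In asymptotically flat space this is due to Bray \cite{bray}, who doubles $M$ and conformally closes the second end. Closing a string end would create a singular point. We therefore keep the idea of doubling, but apply it to the spinors.

By \eqref{riem}, the previous section applies with $K$, $J$ and $\mu$ replaced by $0$, $0$ and $R_h/2$, and with $s=1$. The spinors $\eta^\pm$ now solve the same equation $\sigma_j\nabla^B_j\eta=0$, with $\sigma_\nu\eta^\pm=\pm\eta^\pm$. For any solution of this equation $Y=\frac12\nabla|\eta|^2$. So \eqref{WN}, \eqref{bterm} and \eqref{pet} give
\be
\partial_\nu|\eta^\pm|^2\geq0 ,\qquad\Phi(\nabla|\eta^\pm|^2)=E .
\ee
Put $\zeta_1=\frac12(\eta^++\eta^-)$ and $\zeta_2=\frac12(\eta^+-\eta^-)$. Then $|\zeta_1|-1$ and $|\zeta_2|$ belong to $\cH$, and $\nabla|\zeta_2|^2$ is negligible. The spinors $\eta^+$ and $\eta^-$ are orthogonal on $\Sigma$. Hence
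\be
|\zeta_1|=|\zeta_2|\ \text{ and }\ \partial_\nu\big(|\zeta_1|^2+|\zeta_2|^2\big)\geq0\ \text{ on }\Sigma ,\qquad
\Phi(\nabla|\zeta_1|^2)=E . \label{zeta}
\ee

Let $\zeta$ be either of these spinors. The Dirac equation gives $|\nabla^B_1\zeta|^2\leq2(|\nabla^B_2\zeta|^2+|\nabla^B_3\zeta|^2)$. Taking $e_1$ along $\nabla|\zeta|$ yields the refined Kato inequality $|\nabla^B\zeta|^2\geq\frac32|\nabla|\zeta||^2$ (see \cite{cgh}). By \eqref{WN}, $\Delta|\zeta|^2\geq3|\nabla|\zeta||^2$. So for $\delta>0$,
\be
\Delta(|\zeta|^2+\delta)^{1/4}=\tfrac14(|\zeta|^2+\delta)^{-3/4}\Big(\Delta|\zeta|^2-\frac{3|\zeta|^2}{|\zeta|^2+\delta}|\nabla|\zeta||^2\Big)\geq0 .
\ee
Therefore
\be
v_1=(1+\delta)^{1/4}-(|\zeta_1|^2+\delta)^{1/4},\qquad v_2=\delta^{1/4}-(|\zeta_2|^2+\delta)^{1/4}
\ee
are smooth superharmonic functions in $\cH$. By \eqref{zeta}, their sum $v$ has $\partial_\nu v\leq0$. It follows that $\int\nabla v\cdot\nabla u\geq0$ for every non-negative $u\in\cH$. The choice $u=\max(-v,0)$ shows that $v\geq0$. On $\Sigma$ the difference $v_1-v_2$ is the constant $2\ell=(1+\delta)^{1/4}-\delta^{1/4}$, so $v_1\geq\ell$ there.

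The vector field $Z=(1-p)\nabla v_1+v_1\nabla p$ has $\dv Z\leq0$. Up to negligible terms it equals $-\frac14(1+\delta)^{-3/4}\nabla|\zeta_1|^2$. Consequently
\be
-\tfrac14(1+\delta)^{-3/4}E=\Phi(Z)\leq\int_\Sigma v_1\,\partial_\nu p\leq-\ell\,\cC .
\ee
As $\delta\to0$ we have $\ell\to\frac12$, and \eqref{cap} follows.

\section*{The Penrose inequality}

The inequality $R_h\geq2|b|$ has a conformal covariance that the field equations lack. Let $U>0$ be harmonic, with $U-1\in\cH$ and $U-1=O(1/\rho)$. Replace $h$ by $U^4h$ and keep $A^B$ fixed. Both $R_h$ and $|b|=|\rmd A^B|$ are multiplied by $U^{-4}$, so the inequality is preserved. The conditions \eqref{falloff} still hold, and
\be
E\to E-4\Phi(\nabla U),\qquad H\to U^{-2}\big(H+4\,\partial_\nu U/U\big). \label{conf}
\ee
We can therefore apply \eqref{cap} at every step of Bray's discrete flow \cite{bray}, which we now set up.

Attach a collar $\Omega_0$ to $M$ behind $\Sigma$, and extend $h$ to it. An \emph{enclosure} is a set of finite volume and perimeter that contains $\Omega_0$. We use the standard compactness and regularity theory of such sets \cite{gmt}. Fix $T>0$ and an integer $N\geq2T$, and put $\epsilon=T/N$ and $q=1-\epsilon$. We shall construct bounded enclosures $\Omega_0\subset\Omega_1\subset\dots\subset\Omega_N$, with smooth boundaries $\Sigma_k$ and connected closed exteriors $M_k$.

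Let $p_k$ and $\cC_k$ be the potential and capacity of $\Sigma_k$ in the original metric $h$, with $p_k=1$ on $\Omega_k$. Define
\be
u_k=q^k+w_k ,\qquad w_k=\epsilon\sum_{j<k}q^jp_j ,\qquad\text{so that}\quad u_{k+1}=u_k-\epsilon q^k(1-p_k). \label{uk}
\ee
Then $u_0=1$ and $4^{-T}\leq u_k\leq1$. Write $|\partial\Omega|_k$ for the perimeter in the metric $u_k^4h$. For $k\geq1$, the set $\Omega_k$ will minimise $|\partial\Omega|_k$ among all enclosures, and $\Sigma_k$ will be a minimal surface of $u_k^4h$.

Suppose that $\Omega_k$ has been constructed. The isoperimetric inequality bounds the volumes in a minimising sequence for $|\partial\Omega|_{k+1}$, so a minimiser $\Omega$ exists. Let $V(t)$ be the volume of $\Omega\cap\{\rho>t\}$. Comparison with $\Omega\cap\{\rho<t\}$ gives $V^{2/3}\leq-cV'$ for almost all large $t$, so $\Omega$ is bounded. Since $u_{k+1}=u_k$ on $\overline\Omega_k$, we have $|\partial(\Omega\cap\Omega_k)|_{k+1}\geq|\partial\Omega_k|_{k+1}$. By submodularity of the perimeter, $\Omega_{k+1}=\Omega\cup\Omega_k$ is again a minimiser.

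By \eqref{conf}, \eqref{uk} and $\partial_\nu p_k<0$, the surface $\Sigma_k$ has strictly negative mean curvature in $(M_k,u_{k+1}^4h)$. In that metric, the distance $d$ from $\Sigma_k$ has $\Delta d<0$ on a layer $0\leq d<d_0$. Apply the divergence theorem to $\nabla d$ on the part of the layer outside $\Omega_{k+1}$. If that part had positive volume, adding it to $\Omega_{k+1}$ would lower the perimeter. So $\Omega_{k+1}$ contains the layer. Its boundary then minimises area locally in a smooth three-dimensional metric, and is a smooth embedded minimal surface. Its exterior is connected, since filling a bounded component would lower the perimeter. This completes the construction.

\medskip
\emph{The enclosing area is almost conserved.} Put $\cA_0=\cA$, and $\cA_k=|\partial\Omega_k|_k$ for $k\geq1$. Since $\cA_k\leq|\partial\Omega_{k+1}|_k$,
\be
\cA_k-\cA_{k+1}\leq\int_{\Sigma_{k+1}}(u_k^4-u_{k+1}^4)\leq4\epsilon\int_{\Sigma_{k+1}}(1-p_k).
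\ee
Here and below, integrals refer to $h$. Compare $\Omega_{k+1}$ with the enclosure $\Omega_{k+1}\cap\{1-p_k<t\}$. For almost every $t\in(0,1)$ this gives
\[
4^{-4T}\area\big(\Sigma_{k+1}\cap\{1-p_k>t\}\big)\leq\area\big(\Omega_{k+1}\cap\{1-p_k=t\}\big).
\]
Integrating over $t$ with the coarea formula, we find
\[
4^{-4T}\int_{\Sigma_{k+1}}(1-p_k)\leq\int_{\Omega_{k+1}\setminus\Omega_k}|\nabla p_k|\leq\cC_k^{1/2}\vol(\Omega_{k+1}\setminus\Omega_k)^{1/2}.
\]
Now $\cC_k\leq\cC_N$, and $\vol(\Omega_N\cap M)\leq\|p_N\|_6^6\leq c\,\cC_N^3$ by \eqref{sobolev}. Summing over $k$ with the Cauchy-Schwarz inequality gives
\be
\cA-\cA_N\leq c\,4^{4T}\,T\,\cC_N^2\,N^{-1/2}. \label{arealoss}
\ee

\medskip
\emph{The energy controls the Dirichlet integral.} The function $U=u_k/q^k$ is harmonic on $M_k$, and $(M_k,U^4h,A^B)$ satisfies \eqref{riem}. Put
\be
y_k=-\Phi(\nabla U)=\epsilon q^{-k}\sum_{j<k}q^j\cC_j .
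\ee
By \eqref{conf}, these data have energy $E+4y_k$. Their capacity potential is $1-(1-p_k)/U$, so their capacity is $\cC_k+y_k$. Thus \eqref{cap} says that $\cC_k\leq\frac12E+y_k$. Since $qy_{k+1}=y_k+\epsilon\,\cC_k$ and $y_0=0$, we obtain
\be
y_{k+1}+\frac E4\leq\frac{1+\epsilon}{1-\epsilon}\Big(y_k+\frac E4\Big),\qquad
\cC_k\leq\frac E4\bigg[1+\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^k\bigg]. \label{Ck}
\ee
In particular, $\cC_N$ stays bounded as $N\to\infty$ at fixed $T$, and the right side of \eqref{arealoss} tends to zero.

For $j\leq k$ the function $p_k-p_j$ vanishes on $\Omega_j$, so $\int\nabla p_j\cdot\nabla p_k=\cC_j$. Using $\epsilon\sum_{l\geq0}q^l=1$ and \eqref{Ck},
\be
\int_M|\nabla w_N|^2\leq2\epsilon\sum_{j<N}q^{2j}\cC_j\leq\frac{E\epsilon}{2}\sum_{j<N}\big(q^{2j}+(1-\epsilon^2)^j\big)\leq\frac E2\,(1+T). \label{dirichlet}
\ee

\medskip
\emph{The Dirichlet integral controls the area.} This is the step where the deficit angle enters. Let $S_\rho$ be the coordinate sphere. We claim that for each $\lambda>0$ there is a radius $\rho_\lambda$ such that, for all $w\in\cH$,
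\be
\frac{\sqrt{\pi\beta}}{2}\int_{\rho_\lambda}^\infty\Big(\int_{S_\rho}w^4\Big)^{1/2}\frac{\rmd\rho}{\rho}\leq(1+\lambda)\int_M|\nabla w|^2 . \label{hardy}
\ee
A similar combination of Hardy's inequality with interpolation on spheres was used in flat space in \cite{hol}.

By density we may take $w$ smooth and compactly supported. Write $w=\rho^{-1/2}v(t,\vartheta,\theta)$, with $t=\log\rho$. Give the two-sphere the metric $\omega=\rmd\vartheta^2+\beta^2\sin^2\vartheta\,\rmd\theta^2$, of area $4\pi\beta$, and define
\be
I_\delta(v)=\int_{\sin\vartheta>\delta}\big(|\nabla v|_\omega^2+\tfrac14v^2\big)\,\rmd A_\omega .
\ee
On the round unit sphere with normalised measure, Beckner's inequality \cite{beckner} states that $\|v\|_4^2\leq\|\nabla v\|_2^2+\|v\|_2^2$. The metric $\omega$ has the same normalised measure, and its gradient term is at least as large because $\beta\leq1$. With norms now taken in $\rmd A_\omega$, it follows that
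\be
\tfrac12\sqrt{\pi\beta}\,\|v\|_4^2\leq I_0(v). \label{beck}
\ee

We must cut out the string core, where $h$ is not close to the cone $\rmd\rho^2+\rho^2\omega$. Given $\lambda$, there is a $\delta>0$ such that
\be
\tfrac12\sqrt{\pi\beta}\,\|v\|_4^2\leq I_\delta(v)+\lambda I_0(v)\qquad\text{for all }v\in H^1(S^2). \label{beckcut}
\ee
Otherwise there would be counterexamples $v_i$ with $I_0(v_i)=1$ and $\delta_i\to0$. A subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^4$. Lower semicontinuity gives $I_0(v)\leq\liminf I_{\delta_i}(v_i)\leq\frac12\sqrt{\pi\beta}\|v\|_4^2-\lambda$, which contradicts \eqref{beck}.

The metric $h$ is uniformly equivalent to the cone. It approaches the cone uniformly on each region $\sin\vartheta>\delta$ with $\delta>0$, since $C(r)/\beta r\to1$. So the ratio of the two area elements on $S_\rho$ tends to $1$ in $L^2(S^2)$. As $\|v\|_8^2\leq cI_0(v)$, for large $\rho$ we have
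\be
\Big(\int_{S_\rho}w^4\Big)^{1/2}\leq\|v\|_4^2+\lambda I_0(v). \label{areael}
\ee
The Dirichlet integrand of $w$ on the cone is $\big((\partial_tv-\frac12v)^2+|\nabla v|_\omega^2\big)\rmd t\,\rmd A_\omega$. Its cross term has the sign we need, because $-\int_{t_0}^\infty v\,\partial_tv\,\rmd t=\frac12v(t_0)^2$. For large $t_0$, therefore,
\be
\int_{t_0}^\infty I_\delta(v)\,\rmd t\leq(1+\lambda)\int_M|\nabla w|^2 ,\qquad
\int_{t_0}^\infty I_0(v)\,\rmd t\leq c\int_M|\nabla w|^2 ,
\ee
with $c$ independent of $\lambda$. Together with \eqref{beckcut} and \eqref{areael}, this proves \eqref{hardy} with $1+c\lambda$ in place of $1+\lambda$, which is equivalent.

\medskip
We can now combine the three estimates. Assume $\cA>0$, and fix $T$ and a small $\lambda>0$. By \eqref{arealoss} and \eqref{Ck}, we can choose $N$ so large that $\cA_N\geq\cA-\lambda$. Every $S_\rho$ bounds an enclosure, so $\int_{S_\rho}(q^N+w_N)^4\geq\cA-\lambda$. The $L^4$ norm of the constant $q^N$ on $S_\rho$ is at most $c\,\rme^{-T}\rho^{1/2}$. Hence
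\be
\Big(\int_{S_\rho}w_N^4\Big)^{1/4}\geq(\cA-\lambda)^{1/4}-\lambda\qquad\text{for }\rho_0<\rho\leq(\lambda/c)^2\rme^{2T}.
\ee
Inserting this in \eqref{hardy} and using \eqref{dirichlet}, we arrive at
\be
\frac{\sqrt{\pi\beta}}{2}\,(2T-c_\lambda)\big((\cA-\lambda)^{1/4}-\lambda\big)^2\leq(1+\lambda)\frac E2\,(1+T),
\ee
where $c_\lambda$ does not depend on $T$. Divide by $T$, let $T\to\infty$, and then let $\lambda\to0$. The result is $E\geq2\sqrt{\pi\beta\cA}$. When $\cA=0$, and in particular when $\Sigma$ is empty, the bound follows from \eqref{pet} with $K$ replaced by zero. This proves \eqref{penrose}.

\section*{Black holes on the D-term string}

To prove (III) we thread the vortex through a large black hole. We start from the approximation used in \cite{agk} and correct it to an exact solution of the constraints. In this section all constants are independent of the parameter $m$, which will be large.

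On $M=\{\rho\geq2m\}$, keep the background fields $\phi$ and $W$, set $K$, $\Pi$ and $\cE$ to zero, and take
\be
\tilde h=\frac{\rmd\rho^2}{1-2m/\rho}+\rho^2\rmd\vartheta^2+C(r)^2\rmd\theta^2 ,\qquad r=\rho\sin\vartheta .
\ee
The Gauss and momentum constraints hold trivially. In isotropic coordinates $x$, defined by $\rho=|x|(1+m/2|x|)^2$, the metric is smooth up to the boundary. It lies between $\beta^2$ and $16$ times the Euclidean metric. The boundary is minimal, since it is fixed by the inversion symmetry $|x|\to m^2/4|x|$.

The radial projection onto the boundary does not increase lengths. So the enclosing area is
\be
\tilde\cA=4\pi m\int_0^\pi C(2m\sin\vartheta)\,\rmd\vartheta=16\pi\beta m^2+O(m).
\ee
Here $a=0$ and $\gamma=2m(\rho-2m)^{-1}\rmd\rho^2$, so \eqref{falloff} holds. The energy flux \eqref{EP} through $S_\rho$ is $m(\rho-2m)^{-1}\partial_\rho\area(S_\rho)$, and $\partial_\rho\area(S_\rho)=8\pi\beta\rho+O(1)$. Hence $\tilde E=8\pi\beta m$.

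The $(\rho,\vartheta)$ surface has Gauss curvature $-m/\rho^3$. On it, $\Delta r=-mr/\rho^3$ and $|\nabla r|^2=1-\varsigma$, where $\varsigma=2mr^2/\rho^3$. The warped product formula and \eqref{bps} give
\[
R_{\tilde h}=\frac{2m}{\rho^3}\Big(\frac{rC'}{C}-1\Big)+2\kappa(1-\varsigma),\qquad
2\tilde\mu=\kappa(2-\varsigma),\qquad |B|^2=(1-\varsigma)D^2 .
\]
The error in the Hamiltonian constraint is thus
\be
S=R_{\tilde h}-2\tilde\mu=\frac{2m}{\rho^3}\Big(\frac{rC'}{C}-1-\kappa r^2\Big),\qquad |S|\leq\frac{cm}{\rho^3r}.
\ee
Put $h=U^4\tilde h$ with $U=1+w$. This metric solves the constraint and has minimal boundary if $\partial_\nu w=0$ and
\be
-8\Delta_{\tilde h}w={\cal F}(w)\equiv-SU+\varsigma D^2(U-U^{-3})+D^2U^{-3}(U^4-1)^2 . \label{lich}
\ee
The last term is quadratic in $w$ because the magnetic and potential energies of the background are equal.

Let $\|w\|=\sup\rho|w|$ and $\varpi=\rho^{-2}r^{-3/2}$. Since $r\leq\rho$ and $\rho\geq2m$, we have $|S|+\varsigma D^2\leq cm^{1/2}\varpi$. Also $D^2\leq c\rho^2\varpi$. So if $\|w\|,\|w'\|\leq\Lambda\leq m$, then
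\be
|{\cal F}(w)|\leq c(m^{1/2}+\Lambda^2)\varpi ,\qquad
|{\cal F}(w)-{\cal F}(w')|\leq c(m^{-1/2}+\Lambda)\|w-w'\|\,\varpi . \label{Fest}
\ee
The Sobolev constant of the exterior of a Euclidean ball does not depend on its radius. Hence \eqref{green} holds for $\tilde h$ uniformly in $m$, and
\be
\int_M\varpi\leq cm^{-1/2},\qquad\int_MG(x,y)\varpi(y)\,\rmd y\leq\frac{cm^{-1/2}}{\rho(x)} . \label{Gest}
\ee
The first bound is a direct integration. It implies the second on the region $|x-y|\geq|x|/2$. The remaining region contributes at most $c|x|^{-3/2}$ by scaling. Indeed, integrating $|x-y|^{-1}$ parallel to the axis leaves a logarithm, and its integral against $r^{-3/2}$ over a unit disc is bounded wherever its singularity lies.

By \eqref{Fest} and \eqref{Gest}, the map $w\mapsto\frac18G{\cal F}(w)$ sends the ball $\|w\|\leq\Lambda$ into the ball of radius $c(1+\Lambda^2m^{-1/2})$. Its Lipschitz constant is at most $c(m^{-1}+\Lambda m^{-1/2})$. For $\Lambda=2c$ and large $m$ it is a contraction. The fixed point solves \eqref{lich} and is smooth by elliptic regularity. It lies in $\cH$, since $\int|{\cal F}|\,G|{\cal F}|<\infty$.

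We have $U=1+O(1/m)$ and $\Phi(\nabla U)=-\frac18\int{\cal F}=O(1)$. The energy formula in \eqref{conf} does not require $U$ to be harmonic, and so
\be
E=8\pi\beta m+O(1),\qquad\cA=16\pi\beta m^2+O(m).
\ee
This proves (III). For large $m$, these data violate the asymptotically flat inequality $E\geq\sqrt{4\pi\cA}$.

\section*{Zero energy and semi-classical stability}

It remains to prove the last part of (II). Suppose that $E=0$. Then $\Sigma$ is empty by \eqref{cap}. Apply \eqref{pet} with $K$ replaced by zero and $\mu$ by $R_h/2$. The resulting spinor is $\nabla^B$-parallel, so $X$ is a parallel unit vector field, and $R_h=2b\cdot X$. But $R_h=2\mu+|K|^2$ and $\mu\geq b\cdot X$. Hence $K=0$, and every square in \eqref{squares} vanishes for $e_3=X$. The matter momenta are zero, the fields are covariantly constant along $X$, and they solve the Bogomol'nyi equations in the transverse directions.

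By de Rham's theorem, the universal cover of $M$ is the product of a line and a simply connected surface. The end of $M$ is simply connected, so it lifts to one end of the cover for each element of $\pi_1(M)$. These ends have cubic volume growth, so the surface is a plane. The cover then has only one end, and $M$ itself is the product. This completes the proof of (II).

In the usual semi-classical description \cite{cdl}, tunnelling produces a time-symmetric slice with the same energy as the initial state. By (II), any such slice that is asymptotic to the string is again a static supersymmetric configuration. The stability argument of \cite{csvp} therefore extends to final states that contain black holes. Moreover, a final state with enclosing area $\cA$ lies at least $\sqrt{4\pi\beta\cA}$ above the string in energy. An isolated Schwarzschild black hole of that area has energy $\sqrt{4\pi\cA}$. So the string can bind at most a fraction $1-\sqrt{1-n\xi}$ of this energy, and by (III) large black holes approach that fraction.

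Two hypotheses limit these conclusions. Since $W$ is globally defined, no horizon carries a net magnetic charge. This excludes the black holes on which a string can end, and through which it can break in theories that admit them \cite{ehkt}. Also, while (I) holds for arbitrary extrinsic curvature, we have proved the area bound only under \eqref{riem}. Its extension to general trapped surfaces on general slices is left open.

\end{document}
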